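# A short proof that the Brin–Higman–Thompson monoids are finitely presented

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Witt and Elliott proved that the monoid $\operatorname{tot} nM_{k,r}$ is finitely presented, and that it is the endomorphism monoid of a free multidimensional Jónsson–Tarski algebra. We give short, self-contained proofs of both theorems for all $n,r\ge1$ and $k\ge2$. Finite presentability follows from a criterion for abstract monoids, in which one conjugacy identity yields both the finite generating set and the finite set of relations. The proof uses no information about the group of units and treats all numbers of roots at once.

## 1. Introduction

### The theorems

Fix $n,r\ge 1$ and $k\ge 2$, and put
$$A=\{0,\dots,k-1\},\qquad C=(A^\omega)^n,\qquad J=\{1,\dots,r\},\qquad X=J\times C .$$
The monoid $\Omega=(A^*)^n$ acts on $C$ by coordinatewise concatenation. Since $k\geq2$, an element $v\in\Omega$ is determined by the map $x\mapsto vx$. Let $\Omega_m=(A^m)^n$. The sets $vC$ with $v\in\Omega_m$ partition $C$. Also $\Omega\,\Omega_m=\Omega_m\Omega$, since both sides consist of the tuples whose entries all have length at least $m$.

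A map $f\colon X\to X$ has *depth at most $m$* if for every $j\in J$ and $v\in\Omega_m$ there are $j'\in J$ and $v'\in\Omega$ with
$$f(j,vx)=(j',v'x)\qquad\text{for all }x\in C .$$
Depth bounds add under composition, so the maps of finite depth form a monoid. This is $\operatorname{tot} nM_{k,r}$.

The definition in [4] allows any finite partition of $X$ into cones $\{j\}\times vC$. It gives the same maps, because every such partition is refined by a uniform one. We compose from right to left. The convention of [4] replaces every monoid by its opposite, which affects neither theorem.

**Theorem 1** (de Witt–Elliott). *The monoid $\operatorname{tot} nM_{k,r}$ is finitely presented.*

**Theorem 2** (de Witt–Elliott). *The monoid $\operatorname{tot} nM_{k,r}$ is isomorphic to the endomorphism monoid of the free $n$-dimensional $k$-ary Jónsson–Tarski algebra of rank $r$.*

### Previous work

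Thompson proved Theorem 1 for $(n,k,r)=(1,2,1)$ in unpublished work, recorded in notes of Brin (see [4, 7]). Birget introduced the one-root monoids and their partial versions $nM_{k,1}$, and proved the latter finitely generated [1, 2].

The general theorems are due to de Witt and Elliott [4]. Theirs is the only proof of Theorem 1 in full generality that I know. It has five stages:

1. a solution of the word problem in the free algebras and a study of their bases, giving Theorem 2 (§§3–4);
2. a translation into a monoid of rewrite rules (§5);
3. finite generation, using an algorithm that first shows the group of units to be finitely generated (Lemma 6.1);
4. a presentation for $r=1$, following Thompson (Definition 6.5 to Lemma 6.8);
5. a second presentation, built from the first, for general $r$ (Theorem 6.10).

Recently Cirpons, Elliott, Levine and Mitchell [3] proved that two monoids generalizing Thompson's group $V$ are finitely presented. I have not had access to the full text of that preprint and cannot compare methods with it.

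### What is new

The contribution is the proof. Of the five stages, only a shortened form of the fourth is needed for Theorem 1.

- **Finite generation takes a few lines.** It follows from identity (2) below, which is needed for the relations anyway. This replaces stage 3.
- **The number of roots needs no separate argument.** Subdividing all roots simultaneously exhibits $X$ as $k^n$ copies of itself. Maps between roots are absorbed into a submonoid with an evident presentation. This removes stage 5.
- **Free algebras, rewrite rules and non-uniform prefix codes are not used.** The argument takes place in an abstract monoid satisfying three short hypotheses (Proposition 3). This removes stages 1 and 2.

Sections 2 and 3 prove Theorem 1. Section 4 proves Theorem 2 independently, by checking the universal property in a concrete model. Section 5 shows that the same criterion covers partial maps.

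Several ideas are borrowed. The use of "deferments" $D_i$, of deferred relations, and of restrictions to small cones to test equality comes from Thompson's argument as developed in [4]. The bracket below is the pairing operation of Cartesian monoids (see [8]). Identity (2) is a variant of the conjugacy between an endomorphism and its square studied by Freyd and Heller [5]. For $n=r=1$, the realization of the free algebra by prefix maps is found in work of Statman and Lawson (see [6, §5]). No result of these papers is assumed.

## 2. A criterion for finite presentability

For a subset $B$ of a monoid, $B^m$ denotes the set of products of $m$ elements of $B$, with $B^0=\{1\}$.

**Proposition 3.** *Let $M$ be a monoid, $W$ a finitely presented submonoid, and $B\subseteq W$ a finite set containing elements $a_1,\dots,a_q$, where $q\ge2$. Suppose that:*

- **(H1)** *the map $f\mapsto(fa_1,\dots,fa_q)$ is a bijection from $M$ onto the set of $q$-tuples of elements of $M$;*
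- **(H2)** *$WB\subseteq BW$;*
- **(H3)** *for each $f\in M$ we have $fB^m\subseteq W$ for some $m$, and hence for all larger $m$.*

*Then $M$ is finitely presented.*

As a guide, think of $M$ as acting on a space that is a disjoint union of $q$ copies of itself, with $a_i$ the inclusion of the $i$th copy. Below, $y$ folds all the copies onto the whole space, and $D_i(f)$ acts as $f$ inside the $i$th copy and trivially elsewhere.

*Proof.* **Step 1: two identities in $M$.** By (H1) there is a unique element $[f_1,\dots,f_q]$ with $[f_1,\dots,f_q]\,a_i=f_i$ for all $i$. Put $y=[1,\dots,1]$ and $D_i(f)=[a_1,\dots,a_if,\dots,a_q]$, so that
$$ya_i=1,\qquad D_i(f)a_i=a_if,\qquad D_i(f)a_j=a_j\quad(j\ne i).$$
Multiplying on the right by each of $a_1,\dots,a_q$ shows that every $D_i$ is a monoid endomorphism, that the images of $D_i$ and $D_j$ commute for $i\neq j$, and that
$$[f_1,\dots,f_q]=y\,D_1(f_1)\cdots D_q(f_q). \tag{1}$$

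For each $i$ fix an index $i'\ne i$. We claim that for all $i,j$ there is $t_{ij}\in M$ with
$$t_{ij}^2=1,\qquad D_i(D_j(f))=t_{ij}\,D_{i'}(f)\,t_{ij}\quad\text{for all }f\in M. \tag{2}$$
Take the list $a_1,\dots,a_q$ and replace $a_i$ by $a_ia_1,\dots,a_ia_q$. By (H1) applied twice, an element $g\in M$ can be specified freely and uniquely by the products $gz$, with $z$ in the new list. Let $t_{ij}$ be the element that, by left multiplication, interchanges $a_{i'}$ and $a_ia_j$ and fixes the other entries. Then $t_{ij}^2=1$. Both sides of the second equation in (2) send $a_ia_j$ to $a_ia_jf$ and fix the other entries, so they are equal.

**Step 2: generators.** Fix a finite presentation of $W$ on a generating set $S_0\supseteq B$. Let $T$ consist of $S_0$, $y$ and the $t_{ij}$, and put
$$S=T\cup D_1(T)\cup\dots\cup D_q(T).$$
Let $N$ be the submonoid generated by $S$. By (2) we have $D_i(S)\subseteq N$, so $D_i(N)\subseteq N$. By (1), if $fa_1,\dots,fa_q\in N$, then $f\in N$. By induction on $m$, the inclusion $fB^m\subseteq N$ therefore implies $f\in N$. Now (H3) gives $N=M$.

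**Step 3: relations.** For each $s\in S$ and each $i$, choose a word $d_i(s)\in S^*$ representing $D_i(s)$, and extend $d_i$ to an endomorphism of the free monoid $S^*$. Fix $m$ with $SB^m\subseteq W$. Let $R$ be the following finite set of relations, where $s,s'$ range over $S$:

- **(R1)** the defining relations of $W$ on $S_0$;
- **(R2)** for all $b_1,\dots,b_m\in B$, one relation equating $sb_1\cdots b_m$ to a word over $S_0$ with the same value in $M$;
- **(R3)** $t_{ij}^2=1$ and $d_i(d_j(s))=t_{ij}\,d_{i'}(s)\,t_{ij}$ for all $i,j$;
- **(R4)** $d_i(s)\,d_j(s')=d_j(s')\,d_i(s)$ for $i\ne j$;
- **(R5)** $sy=y\,d_1(s)\cdots d_q(s)$ and $1=y\,d_1(a_1)\cdots d_q(a_q)$.

All of these hold in $M$. For (R5), use (1) together with $sy=[s,\dots,s]$ and $1=[a_1,\dots,a_q]$.

Let $d_j(R)$ be the result of applying $d_j$ to both sides of every relation in $R$. These relations also hold in $M$, because $D_j$ is an endomorphism. So the finitely presented monoid
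$$P=\langle\, S\mid R\cup d_1(R)\cup\dots\cup d_q(R)\,\rangle$$
has a natural surjection $\pi\colon P\to M$. It remains to show that $\pi$ is injective.

**Step 4: an element $g\in P$ is determined by $ga_1,\dots,ga_q$.** We first check that each $d_i$ respects the defining relations of $P$. Write $\equiv$ for equality of words in $P$. By (R3), $d_i(d_j(u))\equiv t_{ij}\,d_{i'}(u)\,t_{ij}$ for every word $u$. If $u=v$ is a relation in $R$, then $d_i(u)\equiv d_i(v)$ for all $i$ by the definition of $P$. Hence also
$$d_i(d_j(u))\equiv t_{ij}\,d_{i'}(u)\,t_{ij}\equiv t_{ij}\,d_{i'}(v)\,t_{ij}\equiv d_i(d_j(v)).$$
Thus each $d_i$ induces an endomorphism of $P$.

By (R4), the images of different $d_i$ commute. So $g\mapsto d_1(g)\cdots d_q(g)$ is an endomorphism of $P$, and the first relation of (R5) extends from generators to give $gy=y\,d_1(g)\cdots d_q(g)$ for all $g\in P$. Using the second relation of (R5), we obtain
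$$g=g\,y\,d_1(a_1)\cdots d_q(a_q)=y\,d_1(ga_1)\cdots d_q(ga_q).$$
This proves the claim. By induction on $l$, it follows that for $g,h\in P$,
$$gb=hb\ \text{ for all }b\in B^l\quad\Longrightarrow\quad g=h. \tag{3}$$

**Step 5: injectivity.** By (R1), $\pi$ maps the submonoid of $P$ generated by $S_0$ isomorphically onto $W$. We identify this submonoid with $W$, so (H2) holds in $P$. If $g\in P$ satisfies $gB^l\subseteq W$ and $s\in S$, then (H2) and (R2) give
$$sg\,B^{l+m}\subseteq sWB^m\subseteq sB^mW\subseteq W .$$
By induction on word length, every $g\in P$ satisfies $gB^l\subseteq W$ for all large $l$.

Suppose now that $\pi(g)=\pi(h)$, and take $l$ large enough for both $g$ and $h$. For $b\in B^l$, the elements $gb$ and $hb$ lie in $W$ and have the same image under $\pi$, so they are equal. By (3), $g=h$. ∎

## 3. Proof of Theorem 1

We apply Proposition 3 to $M=\operatorname{tot} nM_{k,r}$, taking $W$ to be the submonoid of maps of depth $0$.

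Let a map $\sigma\colon J\to J$ and a tuple $\mathbf v=(v_1,\dots,v_r)\in\Omega^J$ act on $X$ by
$$\sigma(j,x)=(\sigma(j),x),\qquad \mathbf v(j,x)=(j,v_jx).$$
Every element of $W$ is uniquely of the form $\sigma\mathbf v$, and
$$\mathbf v\sigma=\sigma\mathbf v^\sigma,\qquad\text{where }(\mathbf v^\sigma)_j=v_{\sigma(j)}. \tag{4}$$

*The monoid $W$ is finitely presented.* The monoid $\Omega^J$ is a direct product of $nr$ free monoids. It is presented by its $nrk$ letters, subject to letters from different factors commuting. Adjoin the finitely many maps $\sigma$, their multiplication table (including $\mathrm{id}=1$), and the instances of (4) in which $\mathbf v$ is a single letter. These relations bring every word to the unique form $\sigma\mathbf v$, so they present $W$.

Let $B$ be the finite set of all $\sigma\mathbf v$ with every $v_j\in\Omega_1$. It contains the $q=k^n\geq2$ maps
$$a_c(j,x)=(j,cx)\qquad(c\in\Omega_1).$$

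*(H1).* The maps $a_c$ are injective and their images partition $X$. So a map $f\colon X\to X$ can be specified freely and uniquely by the maps $fa_c$. Moreover, $f$ has depth at most $m+1$ exactly when every $fa_c$ has depth at most $m$.

*(H2).* By (4), an element of $WB$ has the form $\sigma\mathbf v$ with all $nr$ words in $\mathbf v$ nonempty. Splitting off their first letters gives $\mathbf v=\mathbf v'\mathbf v''$ with every $v'_j\in\Omega_1$. Hence $\sigma\mathbf v=(\sigma\mathbf v')\mathbf v''\in BW$.

*(H3).* By (4), an element of $B^m$ has the form $\sigma\mathbf v$ with every $v_j\in\Omega_m$. So $fB^m\subseteq W$ whenever $f$ has depth at most $m$.

By Proposition 3, $M$ is finitely presented. ∎

## 4. Proof of Theorem 2

An *$n$-dimensional $k$-ary Jónsson–Tarski algebra* is a set $Z$ with unary operations $\alpha_{i,c}$ and $k$-ary operations $\lambda_i$, for $1\le i\le n$ and $c\in A$, subject to the following laws:

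- the map $z\mapsto(z\alpha_{i,0},\dots,z\alpha_{i,k-1})$ and the operation $\lambda_i$ are mutually inverse;
- $\alpha_{i,c}$ commutes with $\alpha_{i',c'}$ whenever $i\ne i'$.

Thus an algebra is a right $\Omega$-set for which these $n$ maps $Z\to Z^k$ are bijective. A map that commutes with the $\alpha_{i,c}$ also commutes with the inverses $\lambda_i$, so the homomorphisms are exactly the $\Omega$-equivariant maps. Applying each of the $n$ bijections $m$ times shows that
$$z\mapsto(z\cdot v)_{v\in\Omega_m}\quad\text{is a bijection } Z\to Z^{\Omega_m}. \tag{5}$$

**A model.** Let $\Omega$ act on maps $\varphi\colon C\to X$ by $(\varphi\cdot v)(x)=\varphi(vx)$. Put $\iota_j(x)=(j,x)$. The maps $\iota_j\cdot v$ are pairwise distinct, so they form a free $\Omega$-set $E$ on $\iota_1,\dots,\iota_r$. Define
$$F=\{\varphi\colon C\to X\ :\ \varphi\cdot\Omega_m\subseteq E\text{ for some }m\}.$$
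The set $F$ is $\Omega$-invariant because $\Omega\,\Omega_m=\Omega_m\Omega$.

For each $i$, a map $\varphi$ can be specified freely and uniquely by the $k$ maps $\varphi\alpha_{i,c}$. If these all satisfy the condition defining $F$ with the integer $m$, then $\varphi$ satisfies it with $m+1$. Hence $F$ is an algebra.

**The model is free on $\iota_1,\dots,\iota_r$.** Let $Z$ be an algebra and let $z_1,\dots,z_r\in Z$. Let $\theta_0\colon E\to Z$ be the equivariant map with $\theta_0(\iota_j)=z_j$. Given $\varphi\in F$, choose $m$ with $\varphi\cdot\Omega_m\subseteq E$. By (5), there is a unique element $\theta(\varphi)\in Z$ with
$$\theta(\varphi)\cdot v=\theta_0(\varphi\cdot v)\qquad\text{for all }v\in\Omega_m. \tag{6}$$

Since $\theta_0$ is equivariant, (6) then holds for all $v\in\Omega_m\Omega$. So $\theta(\varphi)$ does not depend on $m$, and taking $m=0$ shows that $\theta$ extends $\theta_0$. For $w\in\Omega$ and $v\in\Omega_m$ we have $wv\in\Omega_m\Omega$, and therefore
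$$(\theta(\varphi)\cdot w)\cdot v=\theta_0(\varphi\cdot wv)=\theta(\varphi\cdot w)\cdot v .$$
By (5), $\theta$ is equivariant. Any homomorphism sending each $\iota_j$ to $z_j$ must satisfy (6), so $\theta$ is the only one.

**Its endomorphisms.** The monoid $M=\operatorname{tot} nM_{k,r}$ acts on $F$ by $\varphi\mapsto f\circ\varphi$; this preserves $F$ because depth bounds add. The action commutes with that of $\Omega$, so it defines a monoid homomorphism $M\to\operatorname{End}(F)$.

By freeness, evaluation at $\iota_1,\dots,\iota_r$ is a bijection $\operatorname{End}(F)\to F^r$. The composite $M\to F^r$ is $f\mapsto(f\circ\iota_1,\dots,f\circ\iota_r)$, which is a bijection by the definitions of $M$ and $F$. Hence $M\cong\operatorname{End}(F)$. ∎

## 5. Partial maps

In the definition of depth, allow $f$ to be undefined on the whole of some of the cones $\{j\}\times vC$ with $v\in\Omega_m$. The resulting partial maps form the monoid $nM_{k,r}$. Its finite presentability is raised as a question in [2] for $r=1$, and again in [4, §7]. The criterion covers it too. In view of [3], I claim no priority for this statement.

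**Corollary 4.** *The monoid $nM_{k,r}$ is finitely presented for all $n,r\ge1$ and $k\ge2$.*

*Proof.* Repeat Section 3 with $\sigma$ ranging over the partial maps $J\to J$. In (4), take $(\mathbf v^\sigma)_j$ to be the identity of $\Omega$ when $j\notin\operatorname{dom}\sigma$.

To the presentation of $W$, add the relation $\sigma e=\sigma$ for each $\sigma$ and each letter $e$ of $\Omega^J$ that belongs to a root outside $\operatorname{dom}\sigma$. Every word then reduces to a form $\sigma\mathbf v$ with $v_j$ trivial for $j\notin\operatorname{dom}\sigma$. Distinct such forms give distinct partial maps, so $W$ is finitely presented.

The verifications of (H1) and (H2) are unchanged. For (H3), an element of $B^m$ has the form $\sigma\mathbf v$ with $v_j\in\Omega_m$ for all $j\in\operatorname{dom}\sigma$. So again $fB^m\subseteq W$ whenever $f$ has depth at most $m$. ∎

## References

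1. J.-C. Birget, *Monoid generalizations of the Richard Thompson groups*, J. Pure Appl. Algebra 213 (2009), 264–278.
2. J.-C. Birget, *A monoid version of the Brin–Higman–Thompson groups*, arXiv:2006.15355.
3. R. Cirpons, L. Elliott, A. Levine and J. D. Mitchell, *Finite presentations for Thompson monoids*, arXiv:2611.21237.
4. B. de Witt and L. Elliott, *Finite presentability of Brin–Higman–Thompson monoids via free multidimensional Jónsson–Tarski algebras*, arXiv:2303.16044.
5. P. Freyd and A. Heller, *Splitting homotopy idempotents II*, J. Pure Appl. Algebra 89 (1993), 93–106.
6. M. V. Lawson, *The polycyclic inverse monoids and the Thompson groups revisited*, arXiv:2006.15338.
7. R. D. Maddux, *Relation algebras containing Thompson groups*, arXiv:2309.13366.
8. R. Statman, *Products in a category with only one object*, Electron. Proc. Theor. Comput. Sci. 333 (2021), 347–353.
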